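\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\para}[1]{\par\vskip 1pc\noindent{\bf #1}}
\newcommand{\pf}[1]{\par\vskip 1pc\noindent{\it #1}}

\begin{document}

\title[Infinite automorphism groups]
{Infinite automorphism groups of high dimensional manifolds of $K3^{[n]}$ type come from K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

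\begin{abstract}
Let $M$ be a projective hyperk\"ahler manifold of $K3^{[n]}$ type, with $n$ at least an absolute constant times the exponent of the discriminant group of its transcendental lattice. We show that if $\Aut(M)$ is infinite, then $M$ is birational to a twisted Hilbert scheme of a K3 surface, and a finite index subgroup of $\Aut(M)$ comes from that surface. The bound is optimal up to the constant. In the same range, if the Picard number is at least three, $\Bir(M)$ contains a non-commutative free group and $\Aut(M)$ has infinite index in it. As an application, every singular K3 surface has moduli spaces of sheaves which carry non-commutative free groups of birational maps, although all their hyperk\"ahler models have finite automorphism group.
\end{abstract}

\maketitle

\section{Introduction - Background and main results}

In this note we prove Theorems (1.1)-(1.3), by way of the lattice theoretic Theorem (2.6). Our starting point is Oguiso's alternative [Og1]: a group of birational automorphisms of a projective hyperk\"ahler manifold is almost abelian or contains a non-commutative free group. We ask which case occurs for the full groups $\Aut(M)$ and $\Bir(M)$, and where the infinite groups come from.

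\para{1.} The ground field is $\mathbf C$. Let $M$ be a projective manifold of {\it $K3^{[n]}$ type}, $n \ge 2$, that is, a projective deformation of the Hilbert scheme of $n$ points on a K3 surface. We write $NS(M)$, $T(M)$ and $\rho(M)$ for its N\'eron-Severi lattice, transcendental lattice and Picard number. For a non-degenerate lattice $L$, let $d(L)$ be the exponent of the finite group $L^{*}/L$. We put
$$d(M) := d(T(M))\, .$$
If $M$ is a smooth projective moduli space of stable sheaves or complexes on a K3 surface $S$, then $T(M) \simeq T(S)$. So a hypothesis of the form $n \ge C\, d(M)$ holds for {\it all} such moduli spaces on $S$ of sufficiently large dimension.

By Markman [Ma, Corollary 9.5], $H^{2}(M, \Z)$ is the orthogonal complement of a primitive vector $v$, with $v^{2} = 2n-2$, in a canonical even unimodular lattice $\tL$ of rank $24$. The Hodge structure extends to $\tL$, with $v$ of type $(1,1)$. Let $N \subset \tL$ be the lattice of integral $(1,1)$-classes. It has signature $(2, \rho(M) - 1)$ and rank at most $22$, and $d(N) = d(M)$. If $e \in N^{*}$ satisfies
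\begin{equation} \label{eq:e}
e^{2} = 0\, , \qquad (e, v) = 1\, ,
\end{equation}
then $(\tL \cap e^{\perp})/(\tL \cap \Q e)$ is the second cohomology of a projective K3 surface, which we denote by $S_{e}$.

Let $S$ be a projective K3 surface and $\alpha$ a Brauer class on $S$, of order $m$. A torsion free $\alpha$-twisted sheaf of rank $m$ is stable for every polarization. We call the moduli space of such sheaves with a given Mukai vector a {\it twisted Hilbert scheme} of $S$. These spaces were introduced by Hoffmann and Stuhler [HoS], and are of $K3^{[n]}$ type ([Yo], [Re]). For $\alpha = 1$ they are the usual Hilbert schemes. An automorphism of a twisted Hilbert scheme is {\it natural} if it has the form $F \mapsto f_{*}F \otimes \mathcal L$, where $f \in \Aut(S)$ and $\mathcal L$ is a twisted line bundle.

\para{2.} We can now state the results.

\begin{theorem} \label{theorem:main}
Let $M$ be a projective manifold of $K3^{[n]}$ type with $n \ge 2 \cdot 10^{9}\, d(M)$.
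\begin{enumerate}
\item If $\Aut(M)$ is infinite, then there are a twisted Hilbert scheme $H$, a birational map $\varphi : M \dashrightarrow H$ and a finite index subgroup $G \subset \Aut(M)$ such that $\varphi G \varphi^{-1}$ consists of natural automorphisms of $H$.
\item Some hyperk\"ahler manifold birational to $M$ has an infinite automorphism group if and only if there is $e \in N^{*}$ satisfying \eqref{eq:e} such that $\Aut(S_{e})$ is infinite. The same is true with ``infinite'' replaced by ``containing a non-commutative free group''.
\end{enumerate}
\end{theorem}

We have not optimized the constant, but the linear dependence on $d(M)$ is best possible (Remark (3.2)). The birational group behaves quite differently.

\begin{theorem} \label{theorem:bir}
There is an absolute constant $C$ with the following property. If $M$ is a projective manifold of $K3^{[n]}$ type with $\rho(M) \ge 3$ and $n \ge C\, d(M)$, then $\Bir(M)$ contains a non-commutative free group, and $\Aut(M)$ has infinite index in $\Bir(M)$.
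\end{theorem}

A K3 surface $S$ is {\it singular} if $\rho(S) = 20$. For such $S$, the group $\Aut(\Hilb^{n}(S))$ contains a non-commutative free group [Og1, Theorem 1.3]. The next theorem shows that maximality of the Picard number is not the reason for this.

\begin{theorem} \label{theorem:sing}
On every singular K3 surface there are smooth projective moduli spaces $M$ of stable sheaves, of arbitrarily large dimension and of maximal Picard number $21$, such that $\Bir(M)$ contains a non-commutative free group, while $\Aut(M')$ is finite for every hyperk\"ahler manifold $M'$ birational to $M$.
\end{theorem}

\para{3.} Two questions are raised in [Og1]. The first, on finite generation, was answered affirmatively by Boissi\`ere and Sarti [BS] for $\Bir(M)$, and by Cattaneo and Fu [CF] for $\Aut(M)$. The second is:

\begin{question} {\rm (J.-M. Hwang)}
For a projective hyperk\"ahler manifold $M$, is the index $[\Bir(M) : \Aut(M)]$ finite?
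\end{question}

Counterexamples are known; see Hassett and Tschinkel [HT1]. By Theorem (1.2), in our range {\it every} $M$ with $\rho(M) \ge 3$ is a counterexample.

Outside our range, infinite automorphism groups need not come from surfaces. Amerik and Verbitsky [AV] construct such groups in Picard number two, and Oguiso [Og2] gives K3 surfaces $S$ with $\Aut(S)$ finite and $\Aut(\Hilb^{2}(S))$ infinite. For Hilbert schemes of K3 surfaces of Picard number one, both groups are determined in [Ca] and [BC]. The results closest to Theorem (1.1) are the lattice criteria of Mongardi and Wandel [MW] and of Camere, Kapustka, Kapustka and Mongardi [CKKM] for a group to be induced from a K3 surface or a twisted one. Our point is that for infinite groups such a criterion holds automatically, and with the smallest possible rank. Condition \eqref{eq:e}, with $N$ in place of $N^{*}$, is Addington's criterion for $M$ to be birational to a Hilbert scheme [Ad]. The idea of producing birational automorphisms from the finiteness of reflective lattices, which we use for Theorem (1.2), goes back to Nikulin for K3 surfaces. For hyperk\"ahler manifolds see Amerik, Soldatenkov and Verbitsky [ASV], and the related work [DORV].

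\para{4.} The proofs rest on the description of the ample cone by Bayer and Macr\`\i\ [BM] and Bayer, Hassett and Tschinkel [BHT], and on the geometry of numbers. An automorphism of infinite order forces a large region of $N_{\R}$ to be free of lattice points. By transference, $N^{*}$ then has very short vectors, and these are isotropic. A descent produces one which is invariant, and this vector gives the surface. We do not treat other deformation types, nor the range where $n$ is small compared with $d(M)$. The constant in Theorem (1.2) is not made explicit.

\section{Lattice theoretic preparations}

This section leads to Theorem (2.6). We collect what we need from the geometry of numbers in {\bf 1} and from reflection groups in {\bf 2}, and prove the theorem in {\bf 3}. Lattices are integral and non-degenerate, and a lattice is {\it hyperbolic} if its signature is $(1, *)$. We use freely the classification of isometries, and of elementary discrete groups, of real hyperbolic space [Ra].

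\para{1.} The {\it covering radius} of a lattice in a Euclidean space is the least $\mu$ such that every closed ball of radius $\mu$ contains a lattice point. Note that the lattice points in a closed ball of radius $3\mu$ do not lie in an affine hyperplane. Indeed, given a hyperplane, the ball contains a ball of radius $\mu$ disjoint from it.

\begin{theorem} \label{theorem:ban} {\rm (Banaszczyk [Ba])}
If a Euclidean lattice of rank $k$ has covering radius $\mu$, then its dual has a non-zero vector of length at most $k/(2\mu)$.
\end{theorem}

Let $L$ be a lattice of rank at most $22$, and let $d$ be a positive integer with $dL^{*} \subset L$. A {\it majorant} is a Euclidean norm $|\cdot|$ on $L_{\R}$ having an orthonormal basis in which the form of $L$ is diagonal with entries $\pm 1$. Then $a \mapsto (a, \cdot)$ is an isometry of $L_{\R}$ onto its Euclidean dual. We call $e \in L^{*}$ {\it small} if $|e| < 1/\sqrt d$, and we put
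$$\eta := 22\sqrt d\, .$$

\begin{lemma} \label{lemma:small}
Fix a majorant of $L$.
\begin{enumerate}
\item The small vectors span a totally isotropic subspace.
\item If $R > 0$ and the covering radius of $L$ exceeds $R/18$, then there is a non-zero $e \in L^{*}$ with $|e| \le 200/R$.
\item Let $e \in L^{*}$ be primitive and small, and assume that all small vectors are multiples of $e$. Then every point of the affine hyperplane $\{a \in L_{\R} \mid (a, e) = 1\}$ is within distance $\eta$ of a point of $L$ lying in this hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ and $e'$ are small, then $(e, e') \in \frac{1}{d}\Z$ and $|(e, e')| < 1/d$. This gives (1). Statement (2) follows from Theorem (2.1).

In (3), the hyperplane meets $L$ because $e$ is primitive. So we must bound the covering radius of $L \cap e^{\perp}$ in its real span. The Euclidean dual of $L \cap e^{\perp}$ is $L^{*}/\Z e$, with the quotient norm. A non-zero class of norm at most $1/(2\sqrt d)$ would have a representative of norm at most $1/(2\sqrt d) + |e|/2$, which is small. There is no such class, and Theorem (2.1) gives the bound $\eta$.
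\end{proof}

\para{2.} A {\it root} of a hyperbolic lattice $L$ is a primitive vector $r$ with $r^{2} < 0$ whose reflection preserves $L$. One calls $L$ {\it reflective} if there is a group $W$ generated by such reflections, with fundamental chamber $P$ and stabilizer $A \subset \Or(L)$ of $P$, such that $W \rtimes A$ has finite index in $\Or(L)$ and some non-zero vector of $L$ has a finite $A$-orbit. A set of vectors is {\it connected} if it is not the union of two non-empty mutually orthogonal subsets. We write $L(k)$ for $L$ with its form multiplied by $k$, so that $d(L(k)) = k\, d(L)$.

\begin{theorem} \label{theorem:nik} {\rm (Nikulin)}
\begin{enumerate}
\item {\rm [Ni2, Theorem 1.4.1]} In each rank at least $3$ there are only finitely many reflective hyperbolic lattices, up to scaling.
\item {\rm [Ni1, Section 1.1]} Let $F$ be a finite sided acute-angled polyhedron of finite volume in the hyperbolic space of dimension $k \ge 2$. Then $F$ has $k+1$ facets whose unit normal vectors are linearly independent, form a connected set, and have mutual products bounded by an absolute constant.
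\end{enumerate}
\end{theorem}

The next lemma is the standard way to use (2).

\begin{lemma} \label{lemma:cartan}
Fix $k$ and $c$. Up to scaling, only finitely many hyperbolic lattices $L$ of rank $k$ have a connected set of linearly independent roots $r_{1}, \dots, r_{k}$ with $(r_{i}, r_{j})^{2} \le c\, r_{i}^{2} r_{j}^{2}$ for all $i, j$.
\end{lemma}

\begin{proof}
The integers $2(r_{i}, r_{j})/r_{i}^{2}$ are bounded. By connectedness they determine the Gram matrix of the $r_{i}$ up to scaling. Finally, $L$ lies between $\sum \Z r_{i}$ and the group of all $x \in L_{\Q}$ such that $2(x, r_{i})/r_{i}^{2} \in \Z$ for all $i$.
\end{proof}

\begin{lemma} \label{lemma:exp}
Let $N$ be a lattice.
\begin{enumerate}
\item Let $K \subset N$ be a primitive sublattice whose rank is larger than its corank. If the form of $K$ is divisible by $k$, then $k$ divides $d(N)$.
\item Let $v \in N$ be primitive with $v^{2} \not= 0$, and let $L$ have finite index in $N \cap v^{\perp}$. Then $v^{2}$ divides the least common multiple of $d(N)$ and $d(L)$.
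\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $N = K \oplus K'$ as a group. By the assumption on the ranks, some primitive $u \in K$ is orthogonal to $K'$. Then $u/k$ lies in $N^{*}$ and has order $k$ modulo $N$.

(2) Choose $a \in N^{*}$ with $(a, v) = 1$. Then $a - v/v^{2} \in L^{*}$. If $E$ is the least common multiple, it follows that $Ev/v^{2} \in N$. Hence $v^{2}$ divides $E$.
\end{proof}

\para{3.} For a lattice $L$ and a vector $v \in L$ with $v^{2} > 0$, put
$$\Omega(L, v) := \{\, a \in L \mid a^{2} \ge 0\, ,\ 0 < (a, v) \le v^{2}/2\, \}\, .$$

\begin{theorem} \label{theorem:key}
Let $N$ be a lattice of signature $(2, *)$ and rank at most $22$. Put $d = d(N)$, and let $v \in N$ satisfy $v^{2} \ge 3 \cdot 10^{9}\, d$. Let $\mathcal A$ be a non-empty open convex cone of vectors of positive square in $N_{\R} \cap v^{\perp}$. Assume that no element of $\Omega(N, v)$ is orthogonal to a point of $\mathcal A$. If $G \subset \Or(N)$ is an infinite group fixing $v$ and preserving $\mathcal A$, then a finite index subgroup of $G$ fixes a vector $e \in N^{*}$ with $e^{2} = 0$ and $(e, v) = 1$.
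\end{theorem}

\begin{proof}
Put $R := \sqrt{v^{2}}$ and $\varepsilon := 200/R$. Since $R \ge 54000 \sqrt d$, we have
\begin{equation} \label{eq:const}
4\varepsilon < 1/\sqrt d\, , \qquad 4d\varepsilon \le R/2\, , \qquad 12\eta \le R/200\, .
\end{equation}
The group $G$ is a discrete group of isometries of the hyperbolic space attached to $v^{\perp}$. In Steps 1-5 we assume that $G$ contains a loxodromic element $g$. The other case is Step 6.

\para{Step 1.} {\it Short dual vectors.} Let $p, q \in N_{\R}$ be isotropic vectors with $gp = \lambda p$ and $gq = \lambda^{-1} q$, where $\lambda > 1$. For $h \in \mathcal A$, the vectors $\lambda^{-k} g^{\pm k} h$ converge to non-zero multiples of $p$ and $q$. So we may take $p$ and $q$ in the closure of $\mathcal A$, with $(p, q) = 1$. Write $a \in N_{\R}$ as
$$a = x\, v/R + y\, q + z\, p + w\, , \qquad w \in \langle v, p, q \rangle^{\perp}\, .$$
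The last space is negative definite, and we put $|w|^{2} = -w^{2}$. Then
$$(a, v) = Rx\, , \quad (a, p) = y\, , \quad (a, q) = z\, , \quad a^{2} = x^{2} + 2yz - |w|^{2}\, .$$
For $a \in \Omega(N, v)$, the function $(a, \cdot)$ has constant sign on $\mathcal A$, so $yz \ge 0$. Therefore:
\begin{equation} \label{eq:empty}
\text{no $a \in N$ satisfies } a^{2} \ge 0\, ,\ 0 < |x| \le R/2 \text{ and } yz < 0\, .
\end{equation}
For each $t > 0$ we have the majorant
$$|a|_{t}^{2} := x^{2} + (ty)^{2} + (z/t)^{2} + |w|^{2}\, .$$
Consider the ball of radius $R/18$ whose center has $(x, ty, z/t, w) = (R/3, R/9, -R/9, 0)$. On this ball $yz < 0$, $5R/18 \le x \le 7R/18$ and $a^{2} \ge (25 - 18 - 1)R^{2}/324$. By \eqref{eq:empty} it contains no point of $N$. So Lemma (2.2)(2) gives:
\begin{equation} \label{eq:exist}
\text{for every $t$ there is a non-zero $e \in N^{*}$ with } |e|_{t} \le \varepsilon\, .
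\end{equation}
We also claim:
\begin{equation} \label{eq:sign}
\text{if $b \in N^{*}$ and $|b|_{t} \le 4\varepsilon$ for some $t$, then } y(b)z(b) \ge 0\, .
\end{equation}
Indeed, $b$ is small, hence isotropic. If $y(b)z(b) < 0$, then $x(b) \not= 0$. The vector $db \in N$ has $|x| \le 4d\varepsilon \le R/2$, which contradicts \eqref{eq:empty}.

\para{Step 2.} {\it Descent.} Let $\Sigma$ be the set of non-zero $e \in N^{*}$ with $|e|_{t} \le \varepsilon$ for some $t$. Since $|ga|_{t} = |a|_{t/\lambda}$, the set $\Sigma$ is $g$-stable, and each orbit has a member for which one can take $1 \le t \le \lambda$. So there are finitely many orbits. The function $yz$ is $g$-invariant, and is non-negative on $\Sigma$ by \eqref{eq:sign}. Choose $e \in \Sigma$ at which it is minimal.

Suppose that the minimum is positive. We may assume $y(e), z(e) > 0$. Starting from a value of $t$ with $|e|_{t} \le \varepsilon$, increase $t$ until $t\, y(e) = 2\varepsilon$. Then $|e|_{t} \le 3\varepsilon$. By \eqref{eq:exist} there is $e' \in \Sigma$ with $|e'|_{t} \le \varepsilon$, and we may assume $y(e'), z(e') \ge 0$. We have $y(e') \le y(e)/2$. Applying \eqref{eq:sign} to $e - e'$ gives $z(e') \le z(e)$. This contradicts the minimality.

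Hence $y(e)z(e) = 0$. Now observe:
\begin{equation} \label{eq:both}
\text{a vector of $N^{*}$ orthogonal to one of $p$, $q$ is orthogonal to both.}
\end{equation}
Indeed, its forward or its backward orbit under $g$ is bounded, hence finite, so the vector is fixed by a power of $g$. Thus $y(e) = z(e) = 0$, and $|e|_{t} \le \varepsilon$ for all $t$. We may assume that $e$ is primitive in $N^{*}$. As $e$ is isotropic and non-zero, $x(e) \not= 0$. After a change of sign, $j := (e, v)$ is an integer with $1 \le j \le R\varepsilon = 200$.

\para{Step 3.} {\it For some $t$, all small vectors are multiples of $e$.} Suppose not. Totally isotropic subspaces of $N_{\R}$ have dimension at most $2$. So for each $t$ the small vectors span an isotropic plane $V_{t}$ containing $e$. Smallness is an open condition on $t$. Hence $V_{t}$ is locally constant, and so equal to a fixed plane $V$. The functions $y$ and $z$ factor through $(V \cap N^{*})/\Z e \simeq \Z$. Let $y_{0}$ and $z_{0}$ be their values on a generator. For each $t$ there is a small vector in $V \setminus \Z e$, so $t|y_{0}| < 1$ and $|z_{0}|/t < 1$. Thus $y_{0} = z_{0} = 0$. This is absurd, since $\langle p, q \rangle^{\perp}$ is hyperbolic and contains no isotropic plane.

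\para{Step 4.} {\it We have $j = 1$.} Suppose $j \ge 2$. Put $u := R/j$, so that $12\eta \le u \le R/2$ by \eqref{eq:const}. Since $|w(e)| = x(e) = 1/u$, the point
\begin{equation} \label{eq:center}
a_{0} := \frac{v}{j} - \frac{u^{2}}{4}\, e \quad \text{satisfies} \quad (a_{0}, e) = 1\, ,\ \ x(a_{0}) = \frac{3u}{4}\, ,\ \ |w(a_{0})| = \frac{u}{4}\, .
\end{equation}
Take $t$ as in Step 3. Add to $a_{0}$ the vector of $\langle p, q \rangle$ with $ty = 2\eta$ and $z/t = -2\eta$. This does not change the product with $e$. By Lemma (2.2)(3) there is $a \in N$ within distance $\eta$ of the resulting point. It satisfies $yz < 0$ and
$$2u/3 \le x \le 5u/6\, , \qquad |w| \le u/3\, , \qquad |yz| \le u^{2}/16\, .$$
Hence $a^{2} \ge (4/9 - 1/8 - 1/9)u^{2} > 0$, contrary to \eqref{eq:empty}.

\para{Step 5.} {\it The whole group fixes $e$.} First, $e$ is the only vector of $N^{*}$ which satisfies \eqref{eq:e} and is orthogonal to $p$ and $q$. Indeed, any such vector $e'$ has $|e'|_{t} = \sqrt 2/R$, and so is small. Then $e - e'$ is isotropic and lies in the negative definite space $\langle v, p, q \rangle^{\perp}$. We may therefore write $e = e(g)$. By \eqref{eq:both}, orthogonality to just one of $p$, $q$ suffices to characterize $e(g)$.

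Let $g_{1}, g_{2} \in G$ be loxodromic, with eigenvectors $p_{i}, q_{i}$ as above. We claim that $e(g_{1}) = e(g_{2})$. If $g_{1}$ and $g_{2}$ have a common fixed point at infinity, this follows from the characterization just given. Otherwise $h_{k} := g_{1}^{k} g_{2}^{k}$ is loxodromic for large $k$, and its attracting and repelling points tend to the rays of $p_{1}$ and $q_{2}$. Normalize its eigenvectors so that they converge to non-zero vectors. Then the majorants $|\cdot|_{1}$ attached to the $h_{k}$ converge to a Euclidean norm. Each $e(h_{k})$ has length $\sqrt 2/R$ in the corresponding majorant. So the $e(h_{k})$ are bounded, and one value occurs infinitely often. This value is orthogonal to $p_{1}$ and to $q_{2}$, hence equal to both $e(g_{1})$ and $e(g_{2})$.

For $\gamma \in G$ we now get $\gamma\, e(g) = e(\gamma g \gamma^{-1}) = e(g)$, as required.

\para{Step 6.} {\it The case where $G$ has no loxodromic element.} Then $G$ is an elementary group of parabolic type. The fixed ray of an integral parabolic isometry is rational, so $G$ fixes a primitive isotropic vector $f \in N \cap v^{\perp}$. Put
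$$L := (N \cap f^{\perp})/\Z f\, .$$
This is a hyperbolic lattice. It contains the image of $v$, which we denote by $v$ again. A linear form on $N \cap f^{\perp}$ extends to $N$, so every element of $L^{*}$ lifts to $N^{*} \cap f^{\perp}$. In particular $dL^{*} \subset L$.

The stabilizer of $v$ in $\Or(L)$ is finite. Passing to a finite index subgroup, we may assume that $G$ acts trivially on $L$. Then
$$\gamma(a) = a + \phi_{\gamma}(a) f \qquad (\gamma \in G\, ,\ a \in f^{\perp})\, ,$$
where $\phi_{\gamma}$ is a linear form on $L$. If $\gamma \not= 1$, then $\phi_{\gamma} \not= 0$, because an isometry which is the identity on the degenerate hyperplane $f^{\perp}$ is trivial.

Let $a \in N \cap f^{\perp}$ lift an element of $\Omega(L, v)$, and let $h \in \mathcal A$. The numbers
$$(a, \gamma^{-k} h) = (a, h) + k\, \phi_{\gamma}(a)\, (f, h) \qquad (k \in \Z)$$
all have the same sign, and $(f, h) \not= 0$. So every $\phi_{\gamma}$ vanishes on $\Omega(L, v)$. In particular, {\it $\Omega(L, v)$ does not span $L_{\R}$}.

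Write elements of $L_{\R}$ as $x\, v/R + w$ with $w \perp v$, and use the majorant whose square is $x^{2} + |w|^{2}$. The lattice points in the ball of radius $R/6$ around $v/3$ belong to $\Omega(L, v)$, and so lie in a hyperplane. Hence the covering radius of $L$ exceeds $R/18$. By Lemma (2.2)(2) there is a primitive $\bar e \in L^{*}$ with $|\bar e| \le \varepsilon$. It is isotropic. As $L$ is hyperbolic, all small vectors are multiples of $\bar e$. As before we may assume that $j := (\bar e, v)$ satisfies $1 \le j \le 200$.

Suppose $j \ge 2$, and define $u$ and $a_{0}$ as in Step 4, with $\bar e$ in place of $e$. Points within distance $3\eta \le u/4$ of $a_{0}$ have $u/2 \le x \le u$ and $|w| \le u/2$. So the lattice points among them belong to $\Omega(L, v)$. By Lemma (2.2)(3) and the remark at the beginning of {\bf 1}, those lying in the hyperplane $(a, \bar e) = 1$ span this hyperplane affinely. Hence they span $L_{\R}$, a contradiction.

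Thus $j = 1$. Then $d\bar e \in \Omega(L, v)$, so $\phi_{\gamma}(\bar e) = 0$ for all $\gamma \in G$. Any lift $e \in N^{*} \cap f^{\perp}$ of $\bar e$ satisfies \eqref{eq:e} and is fixed by $G$.
\end{proof}

\section{Proofs of Theorems (1.1)-(1.3)}

Let $M$, $\tL$, $v$ and $N$ be as in the Introduction, and put $d = d(M)$. We use the following known facts.

\smallskip
(A) {\it If $a \in N$ is non-zero, $a^{2} \ge -2$ and $|(a, v)| \le v^{2}/2$, then $(a, \cdot)$ has no zero on the ample cone $\Amp(M)$.} Indeed, $a$ is not a multiple of $v$, so $(a, \cdot)$ is not identically zero on $NS(M)$. By [BHT, Theorem 1], this linear form or its negative lies in the Mori cone.

\smallskip
(B) The group $\Bir(M)$ acts faithfully on $H^{2}(M, \Z)$ ([Be, Proposition 10], [HT2, Theorem 2.1]). As $M$ is projective, it acts on $T(M)$ through a finite group.

\smallskip
(C) Let $M'$ be another projective manifold of $K3^{[n]}$ type. A birational map $M \dashrightarrow M'$ induces a Hodge isometry of the pairs $(\tL, \pm v)$. Conversely, the restriction to $H^{2}$ of such an isometry is, up to sign, a parallel transport operator. A parallel transport Hodge isometry is of the form $w \circ \varphi_{*}$, where $\varphi : M \dashrightarrow M'$ is birational and $w$ is a uniquely determined element of the group $W(M')$ generated by reflections in prime exceptional divisors [Ma, Theorems 9.8 and 1.6].

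\smallskip
(D) Let $\Gamma$ be the image of $\Bir(M)$ in $\Or(NS(M))$, and let $P$ be the closure of the movable cone inside the open positive cone. Then $P$ is a fundamental chamber of $W(M)$, the group $W(M) \rtimes \Gamma$ has finite index in $\Or(NS(M))$, and $P$ is covered by the $\Gamma$-translates of a rational polyhedral cone $\Pi \subset \overline P$ [Ma, Theorem 6.18, Lemmas 6.22, 6.23, Theorem 6.25].

\smallskip
The next lemma is a case of the standard construction of twisted induced automorphisms (cf. [CKKM, Section 3], [Hu, Section 4]).

\begin{lemma} \label{lemma:hilb}
Let $e \in N^{*}$ satisfy \eqref{eq:e}, and let $s$ be the primitive vector of $N$ on the ray of $e$. Fix a Hodge isometry $(\tL \cap s^{\perp})/\Z s \simeq H^{2}(S, \Z)$, where $S = S_{e}$. Then there are a twisted Hilbert scheme $H$ of $S$, a parallel transport Hodge isometry $\psi : H^{2}(M, \Z) \to H^{2}(H, \Z)$, a finite index subgroup $A \subset \Aut(S)$ and an injective homomorphism $f \mapsto \hat f$ from $A$ to the natural automorphisms of $H$, with the following property. The map $\psi^{-1} \hat f_{*} \psi$ extends to an isometry of $\tL$ which fixes $s$ and $v$ and induces $f_{*}$ on $H^{2}(S, \Z)$.
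\end{lemma}

\begin{proof}
Write $s = me$. Then $m = (s, v)$ is a positive integer, and $(s, N) = m\Z$. Split off from $\tL$ a hyperbolic plane containing $s$. This identifies $\tL$ with $\Z \oplus H^{2}(S, \Z) \oplus \Z$, with the Mukai pairing, in such a way that $s = (0, 0, -1)$ and $v = (m, c, k)$. Put $B := c/m$. The $(2,0)$-part of $\tL$ is orthogonal to $s$ and $v$, so it is spanned by $(0, \sigma_{S}, (\sigma_{S}, B))$. Thus $\tL$ is the twisted Mukai lattice $\widetilde H(S, B, \Z)$ of [HS]. We have
$$N = \{\, (i, \ell, j) \mid \ell - iB \in NS(S)_{\Q}\, \}\, .$$
So the order of the Brauer class $\alpha$ of $B$ is the least positive $i$ which occurs here, namely $m$.

The rank of an $\alpha$-twisted sheaf is divisible by $m$. Hence the torsion free ones with Mukai vector $v$ are all stable, and their moduli space $H$ is a twisted Hilbert scheme. By [Yo, Theorems 3.16 and 3.19], $H$ is a projective manifold of $K3^{[n]}$ type, and the Mukai homomorphism $\theta : v^{\perp} \to H^{2}(H, \Z)$ is a Hodge isometry. Its inverse is Markman's embedding for $H$; see [Hu, Section 4]. By (C), one of $\pm\theta$ can be taken as $\psi$.

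Let $A$ be the group of automorphisms of $S$ acting trivially on $T(S)$ and on $H^{2}(S, \Z/m)$. For $f \in A$ we have $\ell := B - f_{*}B \in NS(S)$. So $f_{*}$, followed by the tensor product with a suitable twisted line bundle, is an autoequivalence of the category of $\alpha$-twisted sheaves which acts on $\tL$ as $\exp(\ell) \circ f_{*}$. This isometry fixes $s$ and induces $f_{*}$ on $H^{2}(S, \Z)$. It preserves the first two components of $v$, and therefore fixes $v$. Since the autoequivalence preserves torsion freeness, it defines an automorphism $\hat f$ of $H$. The map $\theta$ is equivariant, as it is defined by a quasi-universal family. By (B), $f \mapsto \hat f$ is a homomorphism, and it is injective because $\Aut(S)$ acts faithfully on $H^{2}(S, \Z)$.
\end{proof}

\pf{Proof of Theorem (1.1).} (1) Let $G \subset \Aut(M)$ be the finite index subgroup acting trivially on $T(M)$ and on the discriminant group of $H^{2}(M, \Z)$. Its action extends to $\tL$, fixing $v$, and is faithful on $N$ by (B). We have $v^{2} = 2n - 2 \ge 3 \cdot 10^{9}\, d$. By (A), Theorem (2.6) applies with $\mathcal A = \Amp(M)$. After shrinking $G$, we obtain a $G$-invariant $e \in N^{*}$ satisfying \eqref{eq:e}. Let $s = me$ and $S$ be as in Lemma (3.1). Note that $m \le d$, because $de \in N$. The group $G$ acts on $H^{2}(S, \Z)$ by Hodge isometries.

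We claim that a finite index subgroup of $G$ preserves a chamber cut out in the positive cone of $S$ by the $(-2)$-classes. Identify $NS(S)_{\R}$ with $N_{\R} \cap \langle s, v \rangle^{\perp}$, and let $\pi$ be the orthogonal projection onto this space. It commutes with $G$, and $\pi(h)^{2} \ge h^{2} > 0$ for $h \in \Amp(M)$. By (A), $(s, h) \not= 0$ for these $h$. For a $(-2)$-class $\delta \in NS(S)$, consider the continuous function
$$\chi_{\delta}(h) := (\delta, \pi(h))/(s, h)$$
on $\Amp(M)$. The lifts of $\delta$ to $N \cap s^{\perp}$ are the vectors $a = \delta + \kappa s$, where $\kappa$ runs over a coset of $\Z$ in $\Q$. They satisfy
$$a^{2} = -2\, , \qquad (a, v) = \kappa m\, , \qquad (a, h) = (\chi_{\delta}(h) + \kappa)(s, h)\, .$$
So (A) applies to $a$ when $|\kappa| \le 1$, and $\chi_{\delta}$ omits a value in $(-1, 0]$ and a value in $(0, 1]$. Consequently, if $\chi_{\delta}$ takes both signs, then $|\chi_{\delta}| < 1$ everywhere.

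Fix $h \in \Amp(M)$ such that $\pi(h)$ lies in an open chamber $\mathcal C$. If $\delta^{\perp}$ separates $\mathcal C$ from $\gamma\, \mathcal C$ for some $\gamma \in G$, then $\chi_{\delta}$ takes both signs, so $|(\delta, \pi(h))| < |(s, h)|$. Only finitely many $(-2)$-classes satisfy this inequality. A chamber is determined by the hyperplanes which separate it from $\mathcal C$. So the orbit of $\mathcal C$ is finite, and the claim follows.

Shrink $G$ so that it preserves $\mathcal C$. Change the isometry $(\tL \cap s^{\perp})/\Z s \simeq H^{2}(S, \Z)$ by a sign and an element of the Weyl group, so that $\mathcal C$ becomes the ample cone. By the Torelli theorem for K3 surfaces, each $\gamma \in G$ then acts on $H^{2}(S, \Z)$ as a unique automorphism $f_{\gamma}$ of $S$. Apply Lemma (3.1), and shrink $G$ once more so that all $f_{\gamma}$ lie in $A$. An isometry of $\tL$ fixing $s$ and $v$ is determined by its action on $H^{2}(S, \Z)$. Hence $(\hat f_{\gamma})_{*} \psi = \psi \gamma_{*}$. Write $\psi = w \circ \varphi_{*}$ as in (C). Then also
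$$\psi = \big( (\hat f_{\gamma})_{*}\, w\, (\hat f_{\gamma})_{*}^{-1} \big) \circ (\hat f_{\gamma}\, \varphi\, \gamma^{-1})_{*}\, ,$$
and the first factor lies in $W(H)$. The uniqueness of $w$ gives $(\hat f_{\gamma} \varphi \gamma^{-1})_{*} = \varphi_{*}$. By (B), $\varphi \gamma \varphi^{-1} = \hat f_{\gamma}$.

(2) The data $\tL$, $\pm v$ and $d$ are birational invariants. If a model $M'$ has infinite automorphism group, the proof of (1) for $M'$ gives $e$ and embeds a finite index subgroup of $\Aut(M')$ in $\Aut(S_{e})$. Conversely, given $e$, Lemma (3.1) embeds a finite index subgroup of $\Aut(S_{e})$ in $\Aut(H)$, and $H$ is birational to $M$ by (C). Both properties in (2) are inherited by finite index subgroups. Q.E.D.

\begin{remark} \label{remark:sharp}
For every $n \ge 2$ there is an $M$ with $d(M) < 10n$ for which Theorem (1.1)(1) fails. The example is of the kind used in [AV]. Let $L$ be the lattice with quadratic form $4(x^{2} + xy - y^{2})$. It has $d(L) = 10$, it represents neither $0$ nor $-2$, and $\Or(L)$ is infinite. Embed $L$ primitively in the unimodular summand $U^{3} \oplus E_{8}(-1)^{2}$ of the $K3^{[n]}$ lattice, and choose $M$ with $NS(M) = L$. Then $N = L \oplus \Z v$, so $d(M) \le 10(n-1)$. By [BHT, Theorem 1] the ample cone is the whole positive cone. So $\Aut(M) = \Bir(M)$, and this group is infinite by (D). But a twisted Hilbert scheme birational to $M$ would belong to a K3 surface of Picard number one, and such a surface has a finite automorphism group.
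\end{remark}

\pf{Proof of Theorem (1.2).} Consider the hyperbolic lattices of rank between $3$ and $21$ which are reflective, or which are as in Lemma (2.4) for the absolute constant $c$ appearing in Step 2 below. By Theorem (2.3)(1) and Lemma (2.4), each of them has the form $K_{0}(k)$, where $k$ is a positive integer and $K_{0}$ belongs to a finite list. We call these lattices {\it listed}. Let $E$ be a common multiple of the numbers $d(K_{0})$. By Lemma (2.5)(1):
\begin{equation} \label{eq:listed}
\text{if $K \subset N$ is primitive, listed and of corank $\le 2$, then $d(K)$ divides $Ed$.}
\end{equation}
Take $C := \max(2 \cdot 10^{9}, E + 2)$. Then $v^{2} > 2Ed$. So Lemma (2.5)(2) gives:
\begin{equation} \label{eq:big}
\text{if $L \subset NS(M)$ has finite index, then $d(L)$ does not divide $2Ed$.}
\end{equation}
In particular, $NS(M)$ is not listed. We use the notation of (D), and put $\rho = \rho(M)$.

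\para{Step 1.} {\it The index.} The group $\Gamma$ has finite index in the stabilizer of $P$, and $NS(M)$ is not reflective. So no non-zero vector of $NS(M)_{\Q}$ has a finite $\Gamma$-orbit. On the other hand, some non-zero vector has a finite $\Aut(M)$-orbit. This is clear if $\Aut(M)$ is finite. Otherwise take $e - v/v^{2}$, with $e$ as in the proof of Theorem (1.1). Hence $[\Bir(M) : \Aut(M)] = \infty$.

\para{Step 2.} {\it The free group.} Suppose that $\Bir(M)$ contains no non-commutative free group. Then neither does $\Gamma$, so $\Gamma$ is elementary. By Step 1 it is neither finite nor of parabolic type. Thus a loxodromic element $g$ generates a finite index subgroup of $\Gamma$. By Step 1 again, no eigenvalue of $g$ is a root of unity. It follows that $\rho \ge 4$, and that every non-zero vector of $NS(M)$ has a finite stabilizer in $\Gamma$. As $\Gamma$ has infinite index in $\Or(NS(M))$, the chamber $P$ has a facet. We call the roots orthogonal to the facets of $P$ {\it simple}.

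Let $r$ be a simple root and $F = P \cap r^{\perp}$. The facet $F$ is covered by those translates of facets of $\Pi$ which lie in $r^{\perp}$. The elements of $\Gamma$ which carry a given facet of $\Pi$ into $r^{\perp}$ form at most one coset of the stabilizer of $\pm r$, which is finite. So $\overline F$ is rational polyhedral. It defines a finite sided polyhedron of finite volume and of dimension $\rho - 2 \ge 2$. This polyhedron is acute-angled, being a face of a Coxeter polyhedron.

By Theorem (2.3)(2), there are simple roots $r_{1}, \dots, r_{\rho - 1}$, cutting out facets of $F$, whose projections to $r^{\perp}$ are linearly independent, form a connected set, and have bounded products after normalization. The hyperplanes $r_{i}^{\perp}$ meet $r^{\perp}$ inside the hyperbolic space. So the normalized products of $r, r_{1}, \dots, r_{\rho - 1}$ are also bounded by an absolute constant. This fixes $c$.

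If the projections of $r_{i}$ and $r_{j}$ are not orthogonal, then either $(r_{i}, r_{j}) \not= 0$, or neither of $r_{i}$, $r_{j}$ is orthogonal to $r$. Thus, if some $(r, r_{i})$ were non-zero, the set $\{r, r_{1}, \dots, r_{\rho - 1}\}$ would be connected and $NS(M)$ would be listed. So all $r_{i}$ lie in $K(r) := NS(M) \cap r^{\perp}$. We have shown that {\it for every simple root $r$, the lattice $K(r)$ is listed and contains a simple root}.

Fix a simple root $r$ and a simple root $r' \in K(r)$. By \eqref{eq:listed}, both $d(K(r))$ and $d(K(r'))$ divide $Ed$. Since $r'$ is primitive and $2r'/(r')^{2} \in K(r)^{*}$, the integer $(r')^{2}$ divides $2Ed$. Then $d(\Z r' \oplus K(r'))$ divides $2Ed$, which contradicts \eqref{eq:big}. Q.E.D.

\pf{Proof of Theorem (1.3).} Let $S$ be a singular K3 surface. Let $D := NS(S)^{*}/NS(S)$, with its discriminant quadratic form, which takes values in $\Q/2\Z$. Up to sign this is the discriminant form of the positive definite lattice $T(S)$ of rank $2$. So $D$ is generated by two elements.

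We claim that $D$ is not generated by isotropic elements. Otherwise each $p$-primary part $D_{p}$ is generated by isotropic elements, and hence, by Nakayama's lemma, by two of them, say $\xi_{1}$ and $\xi_{2}$. Let $p^{k}$ be the order of $(\xi_{1}, \xi_{2})$ in $\Q/\Z$. By non-degeneracy, $D_{p} \simeq (\Z/p^{k})^{2}$ with basis $\xi_{1}, \xi_{2}$. So $D$ has an isotropic subgroup of order $|D|^{1/2}$. This gives an even unimodular overlattice of $T(S)$, which is impossible for a definite lattice of rank $2$.

By the claim, there is $\xi \in D$, of prime order $p$, which is orthogonal to all isotropic elements. Choose $c \in NS(S)$ such that $c/p$ represents $\xi$. For a large integer $k$, put
$$v := (p, c, -pk) \in N := \Z \oplus NS(S) \oplus \Z\, .$$
This Mukai vector is primitive, because $\xi \not= 0$, and $v^{2} = c^{2} + 2p^{2}k$. Let $M$ be the moduli space of sheaves on $S$ with Mukai vector $v$ which are stable for a $v$-generic polarization. It is a projective manifold of $K3^{[n]}$ type with $2n - 2 = v^{2}$ and $\rho(M) = 21$. The lattice attached to it in the Introduction is the present $N$, and $d(M) = d(T(S))$ does not depend on $k$. So Theorems (1.1) and (1.2) apply for all large $k$. In particular, $\Bir(M)$ contains a non-commutative free group.

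If $e \in N^{*}$ and $e^{2} = 0$, then the class of $e$ in $N^{*}/N = D$ is isotropic. It is therefore orthogonal to $\xi$, which is the class of $v/p$. Hence $p$ divides $(e, v)$. So \eqref{eq:e} has no solution in $N^{*}$. By Theorem (1.1)(2), every hyperk\"ahler manifold birational to $M$ has a finite automorphism group. Q.E.D.

\end{document}
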